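# The Gromov width of complex Grassmannians without Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Tolman, and independently Lu, proved that the complex Grassmannian has Gromov width one. We give a short proof that counts no curves. From a ball of capacity greater than one we write down an explicit Lagrangian submanifold of Euclidean space that violates Sikorav's classical non-squeezing inequality. Apart from that inequality, the proof uses only calculus and linear algebra.

## 1. Introduction

Fix $0<k<n$ and put $\ell=k(n-k)$. Let $\mathrm{Gr}(k,n)$ be the Grassmannian of $k$-planes in $\mathbb C^n$. Let $\omega$ be its $U(n)$-invariant symplectic form, normalized so that $[\omega]$ generates $H^2(\mathrm{Gr}(k,n);\mathbb Z)$. Give the ball $B(a)=\{z\in\mathbb C^\ell:\pi|z|^2<a\}$ its standard symplectic form.

**Theorem** (Karshon–Tolman [KT], Lu [Lu]). *The ball $B(a)$ embeds symplectically into $(\mathrm{Gr}(k,n),\omega)$ if and only if $a\le1$.*

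### Previous proofs

Karshon and Tolman construct the embedding by an equivariant Moser argument. Lu [Lu, Lemmas 4.1 and 4.2] gives a one-line formula for it, which we verify in Section 3.

The substance of the theorem is the upper bound. Both [KT] and [Lu] derive it from a nonzero Gromov–Witten invariant, which [KT] takes from the quantum cohomology computation of Siebert and Tian [ST]. The simplest proof I know is that of Caviedes Castro [CC1, §§2 and 4], who computes a two-point invariant directly. It needs:

1. the construction of Gromov–Witten invariants and their independence of the almost complex structure;
2. the regularity of the standard complex structure, the classification of lines in $\mathrm{Gr}(k,n)$, and a transverse count of those meeting two cycles;
3. an almost complex structure adapted to the ball, and Gromov compactness to obtain a curve through its centre;
4. the monotonicity inequality for minimal surfaces.

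The extensions to Hermitian symmetric spaces [LMZ] and to coadjoint orbits [CC2] also obtain their upper bounds from Gromov–Witten invariants.

### What is new

The new contribution is the proof of the upper bound in Section 4. It replaces items 1–4 by one explicit map and one application of the following textbook fact. Here $\lambda=\frac12\operatorname{Im}\sum\bar z_j\,dz_j$ is the standard primitive of the symplectic form of $\mathbb C^N$.

**Sikorav's inequality** ([Si]; see [P, §3.2]). *Let $L\subset\mathbb C^N$ be a closed embedded Lagrangian submanifold. Suppose that the integrals of $\lambda$ over loops in $L$ form the group $\gamma\mathbb Z$, with $\gamma>0$. If $L\subset\{|z_1|<r\}$, then $\gamma\le\pi r^2$.*

This is the Lagrangian counterpart of Gromov's non-squeezing theorem. Its usual proof uses the $\bar\partial$-equation for discs in $\mathbb C^N$ with the standard complex structure, and I do not claim to remove that analysis. Some rigidity input is unavoidable, because the Theorem itself contains a Euclidean non-squeezing statement (see Section 3). The input used here concerns only Euclidean space, and everything that connects it to the Grassmannian is proved below.

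### The idea

A ball in the Grassmannian lifts to the set of orthonormal frames $\{Z^*Z=I\}$, which lies in the closed cylinder $|Z_{11}|\le1$. This alone gives no contradiction: the lift contains loops of action $\pi$ however large the ball is, and Sikorav's inequality allows this.

We therefore let the frames vary in length, so that $Z^*Z=tI$ with $t>0$. Modulo $SU(k)$, the part of this cone over the ball has Darboux coordinates $(t,\theta,x)$, in which it is the region $|x|^2<at$. Inside this region we place a unit ball of two more real dimensions. We shear it so that its image in the $(t,|x|^2)$-plane is, up to a small error, the triangle with vertices
$$(0,0),\qquad(1,0),\qquad(1/a,\,1).$$
If $a>1$, the triangle reaches $t=1$ only at $x=0$, over the centre of the original ball. There we can arrange that $Z_{11}=0$. So the new ball lifts into the *open* unit cylinder, and this contradicts Sikorav's inequality.

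The individual devices are familiar. Lemma 2 is an explicit form of the disc-to-rectangle maps of Traynor [T] and Schlenk [Sch]. The shear is a Hamiltonian suspension, as in Lalonde–McDuff [LM]. The trick of adding a conjugate factor to obtain a Lagrangian appears in [ALP] and in Swoboda–Ziltener [SZ], who apply it to non-squeezing of spheres and Stiefel manifolds. To my knowledge, the sheared ball in the cone, and the resulting proof of the Theorem, are new.

## 2. Notation

For a smooth function $Z$ with values in complex matrices or vectors, write
$$|Z|^2=\operatorname{tr}(Z^*Z),\qquad\lambda(Z)=\tfrac12\operatorname{Im}\operatorname{tr}(Z^*dZ).$$
Thus $\lambda(Z)$ is the pullback of $\lambda$ by $Z$. For real functions $r$ and $\alpha$, the product rule gives
$$\lambda(re^{i\alpha}Z)=r^2\big(\lambda(Z)+\tfrac12|Z|^2\,d\alpha\big),\qquad\lambda(\bar Z)=-\lambda(Z).\tag{1}$$

Let $V=\{Z\in\mathbb C^{n\times k}:Z^*Z=I\}$, and note that $|Z|^2=k$ on $V$. If $Z$ takes values in $V$ and $g$ takes values in $U(k)$, then $(Zg)^*d(Zg)=g^{-1}(Z^*dZ)g+g^{-1}dg$. Hence
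$$\lambda(Zg)=\lambda(Z)+\tfrac12\,d\arg\det g.\tag{2}$$

Write $[Z]$ for the column span of $Z$. By (2), the form $d\lambda$ descends along the bundle $V\to\mathrm{Gr}(k,n)$, $Z\mapsto[Z]$. The resulting form $\sigma$ is the standard invariant symplectic form, for which a projective line has area $\pi$. So $\sigma=\pi\omega$. (The normalization fixes $\omega$ up to sign, and complex conjugation exchanges the two signs.)

After rescaling by $\sqrt\pi$, a symplectic embedding of $B(a)$ into $(\mathrm{Gr}(k,n),\omega)$ is the same thing as an embedding
$$\phi:D_a=\{y\in\mathbb C^\ell:|y|^2<a\}\longrightarrow\mathrm{Gr}(k,n)\qquad\text{with}\qquad\phi^*\sigma=d\lambda(y).\tag{3}$$

## 3. The embedding for $a\le1$

This is Lu's construction. Identify $\mathbb C^\ell$ with the space of $(n-k)\times k$ matrices. The open set $\Omega=\{y:y^*y<I\}$ contains $D_1$. For $y\in\Omega$ put
$$H=(I-y^*y)^{1/2},\qquad F=\begin{pmatrix}H\\ y\end{pmatrix}\in V.$$
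Since $\operatorname{tr}(H\,dH)$ is real, $\lambda(F)=\lambda(y)$. So $y\mapsto[F]$ is symplectic, and in particular it is a local diffeomorphism.

The orthogonal projection $FF^*$ onto $[F]$ has first block column $\binom{H^2}{yH}$. This determines the positive definite matrix $H$, and then $y$. The map is therefore injective, and it embeds $D_a$ for every $a\le1$. ∎

*Remark.* For $2\le k\le n-2$, the convex domain $\Omega\subset\mathbb C^\ell$ is strictly larger than $D_1$. The Theorem implies that no $D_a$ with $a>1$ embeds symplectically into $\Omega$. This is a Euclidean non-squeezing statement that volume does not detect.

## 4. There is no embedding for $a>1$

### Two elementary lemmas

**Lemma 1.** *Given $\phi$ as in (3), there is a smooth map $F:D_a\to V$ with $[F]=\phi$ and $\lambda(F)=\lambda(y)$.*

*Proof.* The ball is contractible, so $\phi$ has a smooth lift $F_0:D_a\to V$. By (3), the form $\lambda(F_0)-\lambda(y)$ is closed, so it equals $df$ for a real function $f$. By (1), the map $F=e^{-2if/k}F_0$ works. ∎

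**Lemma 2.** *For every $\varepsilon>0$ there is a diffeomorphism $u\mapsto(s,\theta)$ from $\mathbb C$ onto $\mathbb R\times(-\frac\pi2,\frac\pi2)$ such that $ds\wedge d\theta=d\lambda(u)$ and*
$$\frac{1-|u|^2}{2}<s<\frac{1+|u|^2}{2}+\varepsilon\qquad\text{for }|u|\le1.$$

*Proof.* Write $u=p+iq$, and choose $\eta>0$ with $2\eta+\eta^2<\varepsilon$. Let $M(p)$ solve
$$M'=(4M^2+\eta^4)^{1/4},\qquad M(0)=0.$$
The right side is smooth, at least $\eta$, and of sublinear growth in $M$. Hence $M$ is a diffeomorphism of $\mathbb R$. Put $m=M'$. Differentiating $m^4=4M^2+\eta^4$ gives $m'=2M/m^2\in[-1,1]$, so $0<m\le|p|+\eta$. Define
$$\theta=\arctan\frac q{m(p)},\qquad s_0=\frac{M(p)}{\cos^2\theta}.$$
This is a diffeomorphism onto the strip, with inverse $p=M^{-1}(s_0\cos^2\theta)$, $q=m(p)\tan\theta$. It preserves area, because
$$ds_0\wedge d\theta=\frac{m}{\cos^2\theta}\,dp\wedge d\theta=dp\wedge d(m\tan\theta)=dp\wedge dq.$$
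For $|u|\le1$ we have
$$2|s_0|=|m'|\,(m^2+q^2)\le(|u|+\eta)^2<|u|^2+\varepsilon.$$
Take $s=s_0+\frac{1+\varepsilon}2$. ∎

### The construction

Suppose that $\phi$ as in (3) exists with $a>1$. Since $k<n$, we may compose $\phi$ with an element of $U(n)$ and assume that the plane $\phi(0)$ is orthogonal to the first basis vector.

Take $F$ from Lemma 1, and let $h(y)$ be the squared norm of the first row of $F(y)$. This is the first diagonal entry of the orthogonal projection $F(y)F(y)^*$, so $h\le1$ and $h(0)=0$. Choose $\delta\in(0,1)$ such that
$$h(y)<\tfrac12\qquad\text{whenever }|y|^2<\delta.\tag{4}$$
Take $s(u)$ and $\theta(u)$ from Lemma 2 with $\varepsilon=(1-\frac1a)\delta$. This number is positive because $a>1$.

Let $S$ be the unit sphere in $\mathbb C\times\mathbb C^\ell$, with points $v=(u,x)$. Put $c=\frac1a-\frac12$, and define on $S$ the function
$$t=s+c|x|^2.$$
Since $|u|^2=1-|x|^2$, the inequalities of Lemma 2 become
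$$\frac{|x|^2}{a}<t<1+\Big(1-\frac1a\Big)\big(\delta-|x|^2\big).\tag{5}$$

For $v\in S$, $g\in SU(k)$ and $e^{i\tau}\in S^1$, set
$$y=t^{-1/2}e^{-2ic\theta}x,\qquad Z=t^{1/2}e^{2i\theta/k}F(y)\,g,\qquad w=e^{i\tau}\bar v.\tag{6}$$
The left inequality in (5) says that $t>0$ and $y\in D_a$. So we have a smooth map
$$\iota:S\times SU(k)\times S^1\longrightarrow\mathbb C^{n\times k}\times\mathbb C^{\ell+1}=\mathbb C^N,\qquad\iota(v,g,e^{i\tau})=(Z,w).$$
Its domain is a closed connected manifold of real dimension
$$(2\ell+1)+(k^2-1)+1=nk+\ell+1=N.$$
Let $L$ be its image. We check three properties.

**(a) The map $\iota$ is an embedding.** From $(Z,w)$ we first recover
$$t=|Z|^2/k,\qquad y=\phi^{-1}([Z]),\qquad e^{2i\theta/k}g=t^{-1/2}F(y)^*Z.$$
The last matrix has determinant $e^{2i\theta}$. As $|2\theta|<\pi$, this gives $\theta$, and hence $g$. Next we recover $x=t^{1/2}e^{2ic\theta}y$ and $s=t-c|x|^2$. The pair $(s,\theta)$ gives $u$, and finally $e^{i\tau}=\sum_jw_jv_j$.

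All these formulas are smooth on a neighbourhood of $L$ in $\mathbb C^N$. So $\iota$ is an injective immersion of a closed manifold.

**(b) $L$ is Lagrangian, with group of periods $\pi\mathbb Z$.** By (2) and Lemma 1, $\lambda(F(y)g)=\lambda(y)$. Applying (1) to the three formulas in (6) gives
$$
\begin{aligned}
t\,\lambda(y)&=\lambda(x)-c|x|^2\,d\theta,\\
\lambda(Z)&=t\,\lambda(y)+t\,d\theta=\lambda(x)+s\,d\theta,\\
\lambda(w)&=-\lambda(u)-\lambda(x)+\tfrac12\,d\tau.
\end{aligned}
$$
Therefore
$$\iota^*\lambda=\lambda(Z)+\lambda(w)=\big(s\,d\theta-\lambda(u)\big)+\tfrac12\,d\tau.$$
By Lemma 2, the form $s\,d\theta-\lambda(u)$ is closed on the $u$-plane, and hence exact. Thus $\iota^*\lambda$ is closed, and its periods are those of $\frac12d\tau$, namely $\pi\mathbb Z$.

**(c) $L$ lies in the open cylinder $|Z_{11}|<1$.** Multiplication by $g$ preserves the norms of rows, so $|Z_{11}|^2\le t\,h(y)$.

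- If $t<1$, then $t\,h(y)<1$ because $h\le1$.
- If $t\ge1$, the right inequality in (5) forces $|x|^2<\delta$ and $t<2$. Then $|y|^2=|x|^2/t<\delta$, and (4) gives $t\,h(y)<1$.

### Conclusion

By (c) and compactness, $L\subset\{|Z_{11}|<r\}$ for some $r<1$. By (a) and (b), Sikorav's inequality applies with $\gamma=\pi$. It gives $\pi\le\pi r^2$, a contradiction.

So there is no embedding for $a>1$. Together with Section 3, this proves the Theorem. ∎
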